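\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem*{notation}{Notation}

\newcommand{\lm}{\lambda}
\newcommand{\Il}{\mathcal{I}_{\lambda}}
\newcommand{\Jl}{\mathcal{J}_{\lambda}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ut}{\tilde{U}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the reduction of the defining ideals of
nilpotent conjugacy classes and of the failure of Weyman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biagioli, Faridi and Rosas reduced Tanisaki's generating set for the
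De Concini--Procesi ideal $\Il$, and used a computer to refute a
conjecture of Weyman on the ideal $\Jl$ of a nilpotent conjugacy
class. We prove both results by one short induction on the size of the
minors of $(1+zX)^{-1}$. The induction also detects every redundant
family of generators. This gives an elementary proof of Huang's
description of the minimal generators of $\Jl$, and a minimal
generating set of $\Il$ for every partition $\lm$.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $0$, and let $\lm$ be a partition
of $n$ with conjugate $\lm'$. Write $\Jl$ for the ideal of the
nilpotent $n\times n$ matrices of Jordan type $\lm'$. Its restriction
to the diagonal matrices is the \emph{De Concini--Procesi ideal}
$\Il\subseteq k[x_1,\ldots,x_n]$. For $\lm=(1^n)$, Kostant~\cite{K}
proved that the coefficients of the characteristic polynomial generate
$\Jl$. For arbitrary $\lm$, generators of $\Il$ were found by De
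Concini and Procesi~\cite{DP} and by Tanisaki~\cite{T}, and generators
of $\Jl$ by Weyman~\cite{W1}, who also conjectured which of them form
a minimal set.

Biagioli, Faridi and Rosas~\cite{BFR} sorted Tanisaki's generators by
the columns of the diagram of $\lm$. Their main theorem, the
\emph{principal reduction}, says that a single degree is enough in
each column after the leftmost. They then removed entire columns for
several families of shapes, one family at a time. This led them to
$\lm=(4,3,1)$, where a Macaulay2 computation refutes Weyman's
conjecture; they report that Weyman found a geometric proof for this
shape. Later Huang~\cite{H} determined the minimal generators of every
$\Jl$. That proof removes the redundant columns by Weyman's geometric
method, pushing down complexes of vector bundles on flag varieties.

In this paper all of these reductions come from one theorem about a
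matrix $X$ over a commutative $k$-algebra (Theorem~\ref{t:main}). The
equations say that the minors of $(1+zX)^{-1}$ have bounded degree in
$z$. The observation that replaces the case analysis, the computer and
the geometry is Lemma~\ref{l:polar}: if the minors of size at most
$c+1$ of a matrix of Laurent polynomials have degree at most $c$, then
so do all of its minors.

The proof of Theorem~\ref{t:main} uses only classical determinant
identities. As in~\cite{BFR}, the unreduced generating sets of
Tanisaki and Weyman are the starting point. We quote them only to
identify our ideals with $\Il$ and $\Jl$, and the refutation of the
conjecture needs neither. No result of \cite{BFR} or \cite{H} is used.

The plan is the following. Section~\ref{s:tools} contains three lemmas
on minors, and Section~\ref{s:tanisaki} writes Tanisaki's generators
in this language. In Section~\ref{s:main} we prove the main theorem
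and read off the principal reduction. In Section~\ref{s:minimal} we
pass to Weyman's generators and show that nothing more can be removed.
Section~\ref{s:counter} gives the counterexamples.

\section{Basic tools}\label{s:tools}

Let $X$ be an $n\times n$ matrix over a commutative $k$-algebra $A$.
An \emph{$i$-minor} is a minor of size $i$; the $0$-minor is $1$. The
\emph{degree} of an element of $A[z,z^{-1}]$ is the largest exponent
of $z$ that occurs in it, and $\deg 0=-\infty$.

\begin{notation}
Write $\det(1+zX)=\sum_p e_pz^p$. Let $T_{i,p}=T_{i,p}(X)\subseteq A$
be the $k$-span of the coefficients of $z^p$ in the $(n-i)$-minors of
$1+zX$. In particular, $e_p$ spans $T_{0,p}$.
\end{notation}

\begin{lemma}[The first equations]\label{l:first}
Let $1\le\ell<n$ and suppose that $e_1=\cdots=e_{\ell-1}=0$. Then
$T_{1,\ell}=0$ if and only if $X^\ell=0$, and in that case
$\det(1+zX)=1$.
\end{lemma}

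\begin{proof}
By Newton's identity, $pe_p=-\tr\big((-X)^p\big)$ whenever
$e_1=\cdots=e_{p-1}=0$. Hence $X^\ell=0$ gives, one after another,
$e_\ell=e_{\ell+1}=\cdots=0$.

The adjugate of $1+zX$ is $\det(1+zX)\sum_{p\ge0}(-zX)^p$. So
$T_{1,\ell}$ is spanned by the entries of $N=e_\ell\cdot1+(-X)^\ell$,
a matrix of trace $(n-\ell)e_\ell$. Thus each of the conditions $N=0$
and $X^\ell=0$ forces $e_\ell=0$, and then implies the other.
\end{proof}

\begin{lemma}[One degree is enough]\label{l:tail}
Suppose that $X$ is nilpotent, so that $Y=(1+zX)^{-1}$ has entries in
$A[z]$. If the $(i-1)$-minors of $Y$ have degree less than $b$, and
$z^b$ occurs in no $i$-minor of $Y$, then the $i$-minors of $Y$ have
degree less than $b$.
\end{lemma}

\begin{proof}
Substitute $Y=1-zXY$ in the first row of an $i$-minor. Since the rows
of $XY$ are $A$-linear combinations of the rows of $Y$, the minor
takes the form $f+zg$. Here $f$ is zero or, up to sign, an
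$(i-1)$-minor of $Y$, and $g$ is an $A$-linear combination of
$i$-minors of $Y$. So if $p\ge b$ and $z^p$ occurs in no $i$-minor,
then neither does $z^{p+1}$.
\end{proof}

\begin{lemma}[Small minors control all minors]\label{l:polar}
Let $M$ be a matrix over $A[z,z^{-1}]$ and let $c\ge0$ be an integer.
If the minors of $M$ of size at most $c+1$ have degree at most $c$,
then all minors of $M$ have degree at most $c$.
\end{lemma}

\begin{proof}
Write $M=P+Q$, with the entries of $P$ in $zA[z]$ and those of $Q$ in
$A[z^{-1}]$. A $j$-minor of a sum of two matrices is a signed sum of
products of an $h$-minor of the first and a $(j-h)$-minor of the
second, with $0\le h\le j$. All minors of $Q$ have degree at most $0$.
Therefore the minors of $P=M-Q$ of size at most $c+1$ have degree at
most $c$.

But the $(c+1)$-minors of $P$ lie in $z^{c+1}A[z]$. So they are zero,
and by Laplace expansion all larger minors of $P$ are zero too. Thus
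every minor of $P$ has degree at most $c$, and the same follows for
$M=P+Q$.
\end{proof}

\section{Tanisaki's generating set in terms of minors}\label{s:tanisaki}

Let $\ell=\lm'_1$ be the length of $\lm$, and let $s=\lm_1-1$.
Following~\cite{BFR}, we number the columns of $\lm$ from $0$ to $s$,
and put
\[
b_i=\lm'_1+\cdots+\lm'_i-i+1\qquad(0\le i\le s).
\]
Then $1=b_0\le b_1\le\cdots\le b_s$, with $b_1=\ell$ and $b_i\le n-i$.
Let $e_p(m)$ be the set of elementary symmetric polynomials of degree
$p$ in the $m$-element subsets of $\{x_1,\ldots,x_n\}$. For
$D=\operatorname{diag}(x_1,\ldots,x_n)$, the nonzero minors of $1+zD$
are the products $E_S=\prod_{x\in S}(1+zx)$ over sets $S$ of
variables. Hence $T_{i,p}(D)$ is the span of $e_p(n-i)$.

\begin{theorem}[Tanisaki's generating set~\cite{T}]\label{t:tanisaki}
The ideal $\Il$ is generated by the sets $e_p(n-i)$, that is, by the
spaces $T_{i,p}(D)$, with $0\le i\le s$ and $p\ge b_i$.
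\end{theorem}

The condition on $p$ is usually written as
$p>n-i-(\lm'_{i+1}+\lm'_{i+2}+\cdots)$, which is the same inequality.
For $\lm=(1^n)$ the list is $e_1(n),\ldots,e_n(n)$ and there is
nothing to reduce. \emph{From now on $\lm\ne(1^n)$}, so $\ell<n$ and
$s\ge1$.

\begin{definition}[Essential columns]
For $1\le i\le s$, let
\[
c_i=\sum_{h=1}^{i}(\lm'_h-\lm'_i).
\]
Column $i$ is \emph{essential} if $c_i\ge i-1$. Column $1$ is always
essential.
\end{definition}

\begin{example}
For $\lm=(4,3,1)$ we have $\lm'=(3,2,2,1)$, $(b_1,b_2,b_3)=(3,4,5)$
and $(c_1,c_2,c_3)=(0,1,1)$. Columns $1$ and $2$ are essential, and
column $3$ is not.
\end{example}

\section{Reduction of the generating set}\label{s:main}

\begin{theorem}[Reduction to the essential columns]\label{t:main}
Let $X$ be an $n\times n$ matrix over a commutative $k$-algebra $A$,
and let $1\le r\le s$. The ideal
\[
\K_r(X)=\big(T_{i,p}\mid 0\le i\le r,\ p\ge b_i\big)
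\]
is generated by $e_1,\ldots,e_{\ell-1}$ and the spaces $T_{i,b_i}$ of
the essential columns $i\le r$. In this list $T_{1,b_1}$ may be
replaced by the entries of $X^\ell$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{l:first}, applied modulo
each of the two lists. The listed generators belong to $\K_r(X)$. We
divide $A$ by the ideal that they generate, and show that $\K_r(X)=0$.

By Lemma~\ref{l:first}, $X^\ell=0$ and $\det(1+zX)=1$. Jacobi's
identity for complementary minors now says that the $(n-i)$-minors of
$1+zX$ are, up to sign, the $i$-minors of $Y=(1+zX)^{-1}$. So we have
to prove, for $0\le i\le r$, that
\[
\text{every $i$-minor of $Y$ has degree less than $b_i$.}
\]
This is clear for $i=0$. Let $i\ge1$, and assume it for all smaller
sizes.

\emph{Column $i$ is essential.} Then $T_{i,b_i}=0$, so $z^{b_i}$
occurs in no $i$-minor of $Y$. Since $b_{i-1}\le b_i$,
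Lemma~\ref{l:tail} gives the claim.

\emph{Column $i$ is not essential.} Then $c_i+1<i$. Put $m=\lm'_i-1$.
For $j\le c_i+1$, the induction hypothesis bounds the degree of a
$j$-minor of $z^{-m}Y$ by
\[
b_j-1-jm=\sum_{h=1}^{j}(\lm'_h-\lm'_i)\le c_i.
\]
By Lemma~\ref{l:polar}, all minors of $z^{-m}Y$ have degree at most
$c_i$. So the $i$-minors of $Y$ have degree at most $c_i+im=b_i-1$.
\end{proof}

\begin{corollary}[The principal reduction, {\cite[Theorem 4.1]{BFR}}]
\label{c:principal}
Let $t=\lm_2-1$. The ideal $\Il$ is generated by
\begin{center}
\begin{tabular}{ll}
Column $0$ & $e_1(n),\ldots,e_{b_1-1}(n)$\\
Column $i$, for $1\le i\le t$ & $e_{b_i}(n-i)$\\
Column $s$, if $s>t$ & the square-free monomials of degree $n-s$.
\end{tabular}
\end{center}
The set $e_{b_1}(n-1)$ may be replaced by
$x_1^{b_1},\ldots,x_n^{b_1}$. For $\lm=(n)$ the list is
$x_1,\ldots,x_n$.
\end{corollary}

\begin{proof}
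Apply Theorem~\ref{t:main} to $\K_s(D)=\Il$, and keep the spaces
$T_{i,b_i}$ of all columns $1\le i\le s$. The columns $i>t$ have
height one, so $b_i=n-s$ for all of them. Their spaces therefore lie
in $T_{s,n-s}(D)$, the span of the square-free monomials of degree
$n-s$.
\end{proof}

\begin{remark}
A reader who wants only Corollary~\ref{c:principal} needs only
Lemma~\ref{l:first} and the first case of the induction, which then
reads as follows. Modulo the listed generators, $E_S=1$ for $|S|=n$.
Let $|S|=n-i$ and $x\notin S$. By induction
$(1+zx)E_S=E_{S\cup\{x\}}$ has degree less than $b_{i-1}\le b_i$. So
beyond $z^{b_i}$ each coefficient of $E_S$ is $-x$ times the one
before it. The coefficient of $z^{b_i}$ is zero, whence
$\deg E_S<b_i$.
\end{remark}

\subsection{Remarks on related work}

The recurrence in the last remark is the one used in~\cite{BFR}, where
it comes after two fillings of Young diagrams and a first reduction;
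see also \cite[Lemma 2.1]{S} for a version of the corollary. Likewise,
Lemma~\ref{l:tail} is a counterpart of \cite[Lemma 2]{W2}. The passage
from $1+zX$ to its inverse is the matrix form of the exchange of
elementary and complete symmetric polynomials in
\cite[Proposition 2.2]{BFR}. Coefficients of minors of the
characteristic matrix were proposed as equations by Tanisaki~\cite{T}.
They are compared with Weyman's equations in~\cite{KMWY}, in the
setting of the affine Grassmannian.

The second case of the induction is the part that we believe to be
new. Over a field, it is classical that the largest order of a pole
among the minors of a matrix depends only on its polar part; this
belongs to the theory of the Smith--McMillan form~\cite{Ka}. Our
quotient rings may have nilpotents, and that normal form is not
available over them. Lemma~\ref{l:polar} works with the polar part
directly.

\section{Minimal generating sets for $\Il$ and $\Jl$}\label{s:minimal}

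Let $\Phi=(\phi_{u,v})$ be the generic $n\times n$ matrix, and let
$L_p\cong\bigwedge^pk^n\otimes\bigwedge^p(k^n)^*$ be the span of its
$p$-minors. Under conjugation by $GL(n)$, Pieri's rule gives
\[
L_p=\bigoplus_{i=0}^{\min(p,n-p)}U_{i,p},
\]
where $U_{i,p}$ is irreducible of highest weight
$(1^i,0^{n-2i},(-1)^i)$. We set $U_{i,p}=0$ for all other $i$, and
write $\Ut_{i,p}$ for the restriction of $U_{i,p}$ to the diagonal
matrices. The space $U_{0,p}$ is spanned by $e_p$.

Restriction kills the nonprincipal minors, and sends the principal
ones to distinct square-free monomials. So $\Ut_{i,p}$ is isomorphic,
as an $S_n$-module, to the zero weight space of $U_{i,p}$. For
$1\le i\le\min(p,n-p)$ we have $L_i\cong L_{i-1}\oplus U_{i,p}$, and
the zero weight space of $L_i$ is the permutation module on
$i$-subsets. By Young's rule, $\Ut_{i,p}$ is then the irreducible
$S_n$-module of shape $(n-i,i)$, and
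\begin{equation}\label{e:dim}
\dim U_{i,p}=\binom ni^2-\binom n{i-1}^2,\qquad
\dim\Ut_{i,p}=\binom ni-\binom n{i-1}.
\end{equation}

\begin{theorem}[Weyman's generating set, {\cite[Theorem 4.6]{W1}}]
\label{t:weyman}
The spaces $U_{0,p}$ for $1\le p\le n$ and $U_{i,b_i}$ for
$1\le i\le s$ generate $\Jl$.
\end{theorem}

The next lemma is standard (compare \cite[Lemma 1]{W2}
and~\cite{KMWY}); we include its proof.

\begin{lemma}[Comparison of the two sets]\label{l:compare}
For $0\le i<n$ and $p\ge1$,
\[
U_{i,p}\subseteq T_{i,p}(\Phi)\subseteq U_{0,p}+\cdots+U_{i,p}.
\]
Consequently
\begin{equation}\label{e:step}
T_{i,p}(\Phi)\subseteq U_{i,p}+\sum_{j<i}T_{j,p}(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
Sending $f$ to the coefficient of $z^p$ in $f(1+z\Phi)$ is an
equivariant map $L_{n-i}\to L_p$ with image $T_{i,p}(\Phi)$. The
summands $U_{j,n-i}$ of $L_{n-i}$ have $j\le i$, so Schur's lemma
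gives the second inclusion.

For the first we may assume that $i\le p\le n-i$. Consider the minor
with rows $1,\ldots,n-i$ and columns $i+1,\ldots,n$. Its image is
nonzero, since it contains the monomial
$\phi_{1,n-i+1}\cdots\phi_{i,n}\,\phi_{i+1,i+1}\cdots\phi_{p,p}$.
Its weight has $2i$ nonzero entries, whereas a weight of $L_j$, and so
of $U_{j,p}$, has at most $2j$. The image therefore lies in $U_{i,p}$,
and the first inclusion follows because $U_{i,p}$ is irreducible.
\end{proof}

For $\Jl$ the following theorem is due to Huang~\cite{H}, whose
condition $b_i<b_{i-1}+\lfloor(b_{i-1}-1)/(i-1)\rfloor$ is equivalent
to $c_i\ge i-1$ for $i\ge2$. For $\Il$ it solves the problem that
motivated~\cite{BFR}; we know of no earlier solution for general
shapes (hooks are treated in~\cite{BFR0}). The idea of testing
minimality on blocks of nearly equal sizes is also Huang's. We replace
the Jordan blocks of~\cite{H} by diagonal matrices over a ring with
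nilpotents, so that one test serves both ideals.

\begin{theorem}[Minimal generating sets]\label{t:minimal}
Choose bases of $U_{0,1},\ldots,U_{0,\ell}$, and of $U_{i,b_i}$ for
each essential column $i$. Their union is a minimal generating set of
$\Jl$. The same holds for $\Il$, with $\Ut$ in place of $U$.
\end{theorem}

\begin{proof}
\emph{Generation.} We claim that the listed spaces with $i\le r$
generate $\K_r(\Phi)$, for $1\le r\le s$. They lie in it by
Lemma~\ref{l:compare}. For $r=1$ the claim follows from
Theorem~\ref{t:main} and $T_{1,\ell}\subseteq U_{0,\ell}+U_{1,\ell}$.
For $r>1$, the same theorem gives $\K_r=\K_{r-1}$ if column $r$ is not
essential. If it is essential, then
\[
\K_r=\K_{r-1}+(T_{r,b_r})=\K_{r-1}+(U_{r,b_r})
\]
by \eqref{e:step}. This proves the claim. The spaces in
Theorem~\ref{t:weyman} lie in $\K_s(\Phi)$ and include the listed
ones, so $\K_s(\Phi)=\Jl$. Restricting to the diagonal gives
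generators of $\K_s(D)=\Il$.

\emph{Minimality.} Let $\mathcal I$ be either ideal, and let
$\mathfrak m$ be the ideal of the variables. We need the chosen
generators to be linearly independent in
$\mathcal I/\mathfrak m\mathcal I$. The listed spaces of any one
degree are irreducible and pairwise nonisomorphic. So it suffices to
show that none of them lies in the ideal generated by those of lower
degree. Such an inclusion would survive restriction, so we need only
consider the spaces $\Ut$, and we may assume that $k$ is algebraically
closed.

For $\Ut_{0,p}$ with $p\le\ell$, the generators of lower degree are
$e_1,\ldots,e_{p-1}$. Take the point whose coordinates are the $p$-th
roots of unity followed by zeros. These generators vanish there, and
$e_p$ does not.

Now let column $i$ be essential. Split $\lm'_1+\cdots+\lm'_i+1$, which
is at most $n$, into parts $\nu_1\ge\cdots\ge\nu_i$ that differ by at
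most one. Their sum is $i\lm'_i+c_i+1\ge i(\lm'_i+1)$, so
$\nu_i>\lm'_i$. Moreover,
\begin{equation}\label{e:balanced}
\nu_1+\cdots+\nu_j\le\lm'_1+\cdots+\lm'_j\qquad\text{for }j<i.
\end{equation}
Indeed, once one of the differences $\nu_h-\lm'_h$ is positive, all
later ones are nonnegative, because the parts of $\nu$ differ by at
most one. The last difference is positive. So a failure of
\eqref{e:balanced} would make the sum of all the differences at least
$2$, whereas it is $1$.

Let $B=k[y_1,\ldots,y_i]/(y_1^{\nu_1},\ldots,y_i^{\nu_i})$. Let $Z$ be
the diagonal $n\times n$ matrix over $B$ made of $i$ blocks followed
by zeros, the entries of block $h$ being the $\zeta y_h$ with
$\zeta^{\nu_h}=1$. For each block,
\[
\prod_{\zeta^{\nu_h}=1}(1+z\zeta y_h)=1-(-zy_h)^{\nu_h}=1.
\]
A nonzero $(n-j)$-minor of $1+zZ$ is the product of all but $j$ of the
diagonal entries. An intact block contributes $1$ to this product. At
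most $j$ blocks are not intact, and such a block $h$ contributes a
factor of degree at most $\nu_h-1$. For $j<i$ the minor thus has
degree at most $\nu_1+\cdots+\nu_j-j$, which is less than $b_j$ by
\eqref{e:balanced}. Hence $T_{j,p}(Z)=0$ for $j<i$ and $p\ge b_j$.

On the other hand, omit $1+zy_h$ from each of the $i$ blocks. In the
resulting minor the coefficient of $z^{b_i}$ is
$\pm\prod_hy_h^{\nu_h-1}\ne0$, so $T_{i,b_i}(Z)\ne0$. By
\eqref{e:step}, $\Ut_{i,b_i}$ does not vanish at $Z$. The listed
spaces of lower degree come from columns $j<i$, and they do vanish at
$Z$ by Lemma~\ref{l:compare}.
\end{proof}

\begin{example}
Theorem~\ref{t:minimal} and \eqref{e:dim} give the following numbers
of minimal generators of $\Il$. They agree with the Macaulay2
computations in~\cite{BFR}.
\begin{center}
\begin{tabular}{l|l|l}
$\lm$ & \textbf{Essential columns} & \textbf{Number of generators}\\
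\hline
$(4,4,2,1)$ & $1,2,3$ & $4+10+44+110=168$\\
$(5,5,1,1)$ & $1,2,3$ & $4+11+54+154=223$\\
$(6,5,1,1,1)$ & $1,2,3,4$ & $5+13+77+273+637=1005$
\end{tabular}
\end{center}
\end{example}

\section{Families of counterexamples to Weyman's conjecture}
\label{s:counter}

Weyman's conjecture \cite[Conjecture 5.1]{W1}, as stated in
\cite[Section 4.1]{BFR}, selects columns by a condition on the segment
from $(0,1)$ to $(i,b_i)$. We need it only when $b_0<b_1<\cdots<b_s$.
It then asserts that $\Jl$ is minimally generated by
$U_{0,1},\ldots,U_{0,\ell}$ and those $U_{i,b_i}$ for which
\[
\frac{b_j-1}{j}>\frac{b_i-1}{i}\qquad\text{for all }0<j<i.
\]
Its \emph{diagonal version} is the same assertion for $\Il$ and the
spaces $\Ut$. All these spaces are nonzero, since $i<b_i\le n-i$.
Also, $(b_j-1)/j$ is one less than the mean of $\lm'_1,\ldots,\lm'_j$.
So if $\lm'_1>\lm'_2$, the conjecture keeps every column.

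\begin{counterexample}[Infinite families]
Let $\lm=(u^a,(u-1)^{g-a},1^d)$ with $1\le a\le g$, $g\ge2$, $d\ge1$
and $u\ge d+3$. Then $\lm'=(g+d,g^{u-2},a)$ and $s=u-1$, and the
conjecture keeps every column. But $c_i=d$ for $2\le i\le s$, so
columns $d+2,\ldots,s$ are not essential. By Theorem~\ref{t:minimal},
both versions of the conjecture fail. The cases $d=1$ and $d=2$ are
the two families of diagonal counterexamples in
\cite[Section 6]{BFR}.
\end{counterexample}

\begin{remark}
More generally, suppose that $(1,b_1),\ldots,(r,b_r)$ lie on a line
through $(0,q)$, with $r\ge2$. Then $\lm'_2=\cdots=\lm'_r$, and
$c_i=\lm'_1-\lm'_2=q-1$ for $2\le i\le r$. So columns $q+1,\ldots,r$
are redundant for both ideals. This answers the last two questions
of~\cite{BFR}; for $\Jl$ the answer also follows from~\cite{H}.
\end{remark}

\subsection{The partition $(4,3,1)$}

We end with the example that was settled by computer in~\cite{BFR}. It
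can be checked from Lemmas~\ref{l:first} and~\ref{l:compare} alone.

\begin{counterexample}[The original counterexample, by hand]
For $\lm=(4,3,1)$ the conjectured minimal generators are
\[
U_{0,1},\ U_{0,2},\ U_{0,3},\ U_{1,3},\ U_{2,4},\ U_{3,5}.
\]
Let $X$ be the generic $8\times8$ matrix modulo the first five of
these spaces. Then $T_{1,3}=0$, so $X^3=0$, $\det(1+zX)=1$, and
\[
Y=(1+zX)^{-1}=1-zX+z^2X^2.
\]
By Jacobi's identity, $T_{i,p}$ is spanned by the coefficients of
$z^p$ in the $i$-minors of $Y$. Thus $T_{0,4}=T_{1,4}=0$, and
\eqref{e:step} gives $T_{2,4}=0$. This says that the $2$-minors of
$X^2$ vanish. The coefficient of $z^5$ in a $3$-minor of $Y$ is a sum
of three determinants, each having two rows from $X^2$ and one from
$-X$. It is therefore zero.

So $U_{3,5}\subseteq T_{3,5}(\Phi)$ lies in the ideal generated by the
other five spaces, and the conjecture is false. By
Theorem~\ref{t:minimal} and \eqref{e:dim}, the ideal
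$\mathcal J_{(4,3,1)}$ has exactly $3+63+720=786$ minimal generators,
where the conjecture predicts $786+2352=3138$.
\end{counterexample}

\end{document}
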